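\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathfrak{d}}
\newcommand{\M}{\mathfrak{m}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qbin}[2]{\genfrac[]{0pt}{}{#1}{#2}_q}

\title[Transfer principle and additive $q$-convolutions]{A Transfer Principle and Additive Finite Free Convolutions for $q$-Separated Zeros}
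\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi_q$ be the linear map that sends $(x-s)^n$ to $(x-s)(x-qs)\cdots(x-q^{n-1}s)$. We prove that conjugation by $\Phi_q$ turns \emph{every} linear operator preserving real-rootedness and alternating coefficients into an operator preserving nonnegative zeros with logarithmic mesh at most $q$. Thus these operators respect each class in Lamprecht's scale between real-rootedness and ultra log-concavity.

We then prove that the conjugate of the additive finite free convolution preserves this class of zeros, as well as interlacing. It is an exact additive counterpart of the $q$-multiplicative convolution.

Finally, we place the $q$-additive convolution of Mart\'{\i}nez-Finkelshtein, Morales, and Perales in a one-parameter family of $q$-rectangular convolutions, and find the exact parameter ranges in which real separated zeros are preserved. Their operation has this property when the zeros of the two factors have opposite signs. The limit $q\to1$ contains the recent theorem of Perales on the rectangular convolution.
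\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The additive and multiplicative finite free convolutions $\boxplus_n$ and $\boxtimes_n$ \cite{MSS} preserve polynomials with nonnegative zeros, by theorems of Walsh and Szeg\H{o}. Both theorems are instances of a general theory: Borcea and Br\"and\'en \cite{BB} described all linear operators that preserve real-rootedness.

For $0<q<1$, the natural replacement of real-rootedness is \emph{$q$-separation}: the ratio of consecutive positive zeros is at most $q$. Lamprecht \cite{La} proved the $q$-analog of Szeg\H{o}'s theorem, and Leake and Ryder \cite{LR} derived from it a finite difference version conjectured in \cite{BKS}. Mart\'{\i}nez-Finkelshtein, Morales, and Perales \cite{MMP} applied Lamprecht's convolution $\boxtimes_{n,q}$ to $q$-hypergeometric polynomials and proposed an additive companion $\boxplus_{n,q}$. They found that $\boxplus_{n,q}$ can create nonreal zeros, and they recovered real zeros by composing it with a fixed multiplier. This leaves two questions. Is there a $q$-analog of Walsh's theorem that needs no correction? And how much of the general theory of root preservers survives for $q<1$?

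Our main result answers the second question. Let $\Phi_q$ be the linear map determined by
\[
\Phi_q\big[(x-s)^n\big]=(x-s)(x-qs)\cdots(x-q^{n-1}s).
\]
We show that if a linear operator $T$ preserves real-rootedness and the alternation of signs of the coefficients, then
\[
\Phi_q\,T\,\Phi_q^{-1}\quad\text{preserves nonnegative $q$-separated zeros, for every } q\in(0,1)
\]
(Theorem~\ref{thm:transfer}). Interlacing is transferred as well (Theorem~\ref{thm:transferint}). No relation between $T$ and $q$ is assumed. For instance, $T$ may be a translation or a M\"obius substitution, although neither respects geometric progressions.

Lamprecht showed that, as $q$ decreases from $1$ to $0$, the polynomials $f$ for which $\Phi_qf$ has nonnegative $q$-separated zeros grow from the real-rooted class to the ultra log-concave one. Invariance at the ultra log-concave end follows from the theory of Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. For the intermediate classes, \cite{La} covers diagonal operators and derivatives. Theorem~\ref{thm:transfer} gives invariance of the whole scale under all the operators above.

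The first question is bilinear, and requires a further argument. As noted in \cite{LR}, $\boxtimes_{n,q}$ is the conjugate of $\boxtimes_n$ by $\Phi_q$. We prove that the conjugate of $\boxplus_n$,
\[
p\oplus_{n,q}r:=\Phi_q\big(\Phi_q^{-1}p\boxplus_n\Phi_q^{-1}r\big),
\]
preserves nonnegative $q$-separated zeros and interlacing (Theorem~\ref{thm:walsh}). The limit $q\to1$ is Walsh's theorem. The limit $q\to0$ is Walkup's theorem \cite{Wa} on binomial convolutions of log-concave sequences.

The operation $\boxplus_{n,q}$ of \cite{MMP} is a different one, adapted to product formulas for basic hypergeometric series. We embed it in a family of $q$-rectangular convolutions and prove a sharp rule of signs for this family (Theorem~\ref{thm:signs}). In particular, $\boxplus_{n,q}$ produces real $q$-separated zeros when the zeros of the factors lie on opposite half-lines, while $\boxplus_{n,1/q}$ does so when they lie on the same half-line. Letting $q\to1$, we recover the real-rootedness of the rectangular convolution, due to Gribinski and Marcus \cite{GM} for integer parameters and to Perales \cite{Pe} for real ones.

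The main tool is a sign property of the $q$-blossom of \cite{SZG} at separated real points. We prove it by moving these points toward each other, in the spirit of the pinching arguments of \cite{MSS}. From \cite{La,LR} we take the scheme of proving separation and interlacing together by induction on the degree. We do not obtain a transfer principle for all bilinear operations; see Remark~\ref{rem:open}.

Section~\ref{sec:prelim} fixes the notation and recalls the facts we use. Section~\ref{sec:transfer} contains the transfer principle, Section~\ref{sec:walsh} treats $\oplus_{n,q}$, and Section~\ref{sec:signs} treats the $q$-rectangular family. Appendices~\ref{app:A} and~\ref{app:B} contain the proofs of two auxiliary statements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interlacing and separated zeros}\

Let $\P_n$ be the space of real polynomials of degree at most $n$. We count the zero polynomial as real-rooted. We write $F\ll G$ if $F$ and $G$ are real-rooted and $\im\big(F(z)\overline{G(z)}\big)\le0$ for $\im z>0$. This relation is preserved under limits in $\P_n$. The following facts are standard \cite[Section 6.3]{RS}.
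\begin{enumerate}
\item[(I1)] If $G\ne0$ is real-rooted and $F$ is real, then $F\ll G$ if and only if $\im(F/G)\le0$ in the upper half-plane, and if and only if
\[
\frac{F(x)}{G(x)}=-\alpha x+\beta+\sum_{G(y)=0}\frac{\gamma_y}{x-y},\qquad \alpha,\gamma_y\ge0,\quad\beta\in\R.
\]
\item[(I2)] $F\ll G$ if and only if $G\ll -F$. For a real-rooted $G\neq0$, the sets $\{F:F\ll G\}$ and $\{F:G\ll F\}$ are convex cones.
\item[(I3)] For positive leading coefficients, $F\ll G$ means that the zeros weakly interlace, the largest one being a zero of $G$.
\item[(I4)] If all real linear combinations of $F$ and $G$ are real-rooted, then $F\ll G$ or $F\ll-G$.
\end{enumerate}

\begin{definition}
Let $0<q\le 1$. A list of real numbers is \textbf{$q$-separated} if any two of its nonzero entries $y,y'$ of the same sign, with $|y|\le|y'|$, satisfy $|y|\le q|y'|$. It is \textbf{strictly} $q$-separated if these inequalities are strict. Zeros are always listed with multiplicity.

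A polynomial in $\P_n$ is \textbf{alternating} if it equals $\sum_k(-1)^ka_kx^{n-k}$ with all $a_k\ge0$. The class $\cS_n(q)$ consists of $0$ and of the real-rooted alternating polynomials in $\P_n$ with $q$-separated zeros.
\end{definition}

The zeros of a nonzero member of $\cS_n(q)$ are nonnegative. The class is closed. Its interior consists of the polynomials of degree $n$ with positive leading coefficient and positive, strictly $q$-separated zeros. This interior is connected, and dense in $\cS_n(q)$. From now on $0<q<1$.

\subsection{\texorpdfstring{$q$-Derivative}{q-Derivative}}\

As in \cite{MMP}, we use the normalization $\D p(x):=\big(p(x)-p(qx)\big)/x$. The next lemma is essentially contained in \cite{La}. We include the proof since its notation is used later.

\begin{lemma}\label{lem:rolle}
Let $p$ be monic of degree $n\ge1$.
\begin{enumerate}
\item[(i)] If $\D p\ll p$, then the zeros of $p$ are $q$-separated.
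\item[(ii)] If $p\in\cS_n(q)$, then $(\D p)(x/\sigma)\ll p(x)$ for $\sigma\in\{1,q\}$, and $\D p\in\cS_{n-1}(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi(x)=p(qx)/p(x)$ and $\psi(x)=p(x/q)/p(x)$. Both are finite and positive at $0$ and $\infty$.

(i) By (I1), $\varphi=1-x\,\D p/p=q^n-\sum_y\gamma_yy/(x-y)$. As $x$ moves away from $0$ along either half-line, $\varphi$ jumps from $+\infty$ to $-\infty$ at each pole, so it vanishes before the next pole or $\infty$. This accounts for all zeros of $\varphi$. For $t>0$, the number of zeros of $p$ in $(qt,t]$ is the number of poles of $\varphi$ in $(0,t]$ minus the number of its zeros there. Hence it is at most one. The same holds on the negative half-line.

(ii) By (I3),
\begin{equation}\label{eq:phipsi}
\im\varphi\ge0\ge\im\psi\quad\text{in the upper half-plane}.
\end{equation}
Also $\varphi(0)\le1\le\psi(0)$. Hence $\D p/p=(1-\varphi)/x$ and $(\D p)(x/q)/p=q(\psi-1)/x$ have simple poles with nonnegative residues, which gives the first claim. The increasingly ordered zeros $y_j$ of $p$ and $u_j$ of $\D p$ therefore satisfy $y_j\le\sigma u_j\le y_{j+1}$ for both values of $\sigma$. Thus $u_j\le y_{j+1}\le qu_{j+1}$.
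\end{proof}

\subsection{\texorpdfstring{The map $\Phi_q$ and the $q$-blossom}{The map Phi and the q-blossom}}\

To a real sequence $c=(c_0,\dots,c_n)$ we attach the polynomials
\[
f_c(x):=\sum_{k=0}^n(-1)^k\binom nkc_kx^{n-k},\qquad
p_c(x):=\sum_{k=0}^n(-1)^k\qbin nk q^{\binom k2}c_kx^{n-k},
\]
and we define $\Phi_q:\P_n\to\P_n$ by $\Phi_qf_c=p_c$. The degree $n$ will be clear from the context. For $c_k=s^k$ we get $f_c=(x-s)^n$ and $p_c=\prod_{j=0}^{n-1}(x-q^js)$. We use two results of Lamprecht \cite[Theorem 4]{La}:
\begin{enumerate}
\item[(L1)] If $f\in\cS_n(1)$, then $\Phi_qf\in\cS_n(q)$.
\item[(L2)] If $p_c,p_d\in\cS_n(q)$, then $p_{cd}\in\cS_n(q)$, where $(cd)_k=c_kd_k$.
\end{enumerate}
Up to normalization, $p_{cd}$ is $p_c\boxtimes_{n,q}p_d$. Taking $d_k=n-k$, we see that the ordinary derivative preserves positive $q$-separated zeros.

The \textbf{$q$-blossom} of $F\in\P_n$ is the unique symmetric polynomial $F[w_1,\dots,w_n]$, affine in each variable, with $F[x,x/q,\dots,x/q^{n-1}]=F(x)$; see \cite{SZG}. For $0\le k\le n$ we put
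\[
F_k(w_1,\dots,w_k):=\partial_{w_{k+1}}\cdots\partial_{w_n}F[w_1,\dots,w_n].
\]
We also use the pairing $\langle p_c,A\rangle:=\sum_kc_ka_k$, where $A(t)=\sum_{k=0}^na_kt^k$. It is a $q$-blossom in the zeros of either argument:
\begin{align}
\Big\langle p,\prod_{i=1}^k(w_i-t)\Big\rangle&=q^{-\binom n2}\,p_k(w_1,\dots,w_k),\label{eq:P1}\\
\Big\langle \prod_{i=1}^n(x-y_i),A\Big\rangle&=\widetilde A[y_1,\dots,y_n],\qquad \widetilde A(x):=A(q^{1-n}x).\label{eq:P2}
\end{align}
Both formulas follow from $\langle\Phi_q(x-s)^n,A\rangle=A(s)$. For \eqref{eq:P1} use that the polynomials $\Phi_q(x-s)^n$ span $\P_n$, and for \eqref{eq:P2} use the uniqueness of the $q$-blossom.

\section{The Transfer Principle}\label{sec:transfer}

\subsection{Preliminary results}\

\begin{definition}
A nonzero real polynomial is \textbf{$q$-regular} if its positive zeros are strictly $q$-separated and their number equals the number of sign changes of its coefficients. A real tuple $w_1\le\dots\le w_k$ is \textbf{admissible} if its positive entries are $q$-separated. A \textbf{string} is a tuple $(x,x/q,\dots,x/q^{k-1})$ with $x>0$.
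\end{definition}

A $q$-regular polynomial may have nonreal zeros. For a real-rooted polynomial the condition on sign changes is automatic. The following lemma, proved in Appendix~\ref{app:A}, is the core of this section.

\begin{lemma}\label{lem:key}
Let $F$ be $q$-regular of degree $n$. Let $I=(0,\infty)$; if $F$ has $n$ positive zeros, we also allow $I=\R$. For $1\le k\le n$, let $Z_k$ be the set of admissible $W\in I^k$ with $F_k(W)=0$. Then, for every $W\in Z_k$:
\begin{enumerate}
\item[(a)] the $k$ partial derivatives of $F_k$ at $W$ are nonzero and have a common sign $\epsilon(W)$;
\item[(b)] the connected component of $W$ in $Z_k$ contains a string;
\item[(c)] if $k<n$, then $\epsilon(W)F_{k+1}(W,u)<0$ for all $u\in\R$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:sign}
Let $p$ lie in the interior of $\cS_n(q)$. Let $A\in\P_n\setminus\{0\}$ be real-rooted, with $q$-separated positive zeros, and suppose that $\langle p,A\rangle=0$. Then the numbers $\langle p,B\rangle$, where $B\in\P_n\setminus\R A$ and $A\ll B$, are nonzero and have a common sign.
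\end{corollary}

\begin{proof}
Since $\langle p,1\rangle\ne0$, we may assume that $A=\prod_{i=1}^k(w_i-t)$ with $k\ge1$ and $W=(w_i)$ admissible. By (I1),
\[
B=\alpha\, tA+\beta A+\sum_i\gamma_i\frac{A}{w_i-t},
\]
where $\alpha,\gamma_i\ge0$ are not all zero, and $\alpha=0$ if $k=n$. By \eqref{eq:P1}, the pairings of $p$ with $tA$ and $A/(w_i-t)$ are positive multiples of $-p_{k+1}(W,0)$ and $\partial_ip_k(W)$. By Lemma~\ref{lem:key} with $I=\R$, all of them have the sign $\epsilon(W)$.
\end{proof}

Let $n,m\geq1$. A linear operator $T:\P_n\to\P_m$ is \textbf{positive} if it maps alternating polynomials to alternating polynomials. It is \textbf{stable} if its symbol $G_T(x,s):=T[(x-s)^n]$ does not vanish for $\im x>0>\im s$. We need three known results.
\begin{enumerate}
\item[(S1)] Stable operators preserve real-rootedness. If $T$ preserves real-rootedness and has rank at least $3$, then $G_T(x,s)$ or $G_T(x,-s)$ has no zeros with $\im x>0>\im s$ \cite[Theorem 2]{BB}.
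\item[(S2)] If a symmetric multi-affine polynomial vanishes at a point with all coordinates in an open half-plane, then it vanishes at such a point with equal coordinates (Grace--Walsh--Szeg\H{o}, see \cite[Section 3.4]{RS}).
\item[(S3)] If $K(u,s)$ has nonnegative coefficients and no zeros with $\im u,\im s>0$, then its homogenization has no zeros with all three variables in the upper half-plane \cite[Theorem 4.5]{BBL}. Equivalently, $K(u,s)\ne0$ whenever $u$, $s$, $1$ lie in an open half-plane whose boundary passes through $0$.
\end{enumerate}

For $0<\rho\le q$ we put
\[
T_\rho:=\Phi_\rho\,T\,\Phi_q^{-1},\qquad H(x,s):=\Phi_\rho T[(x-s)^n],\qquad\text{so that}\quad (T_\rho p)(x)=\langle p,H(x,\cdot)\rangle.
\]
Write $T[(x-s)^n]=f_{c(s)}$, and define $T^*:\P_m\to\P_n$ by $T^*t^k=c_k(s)$. Then
\begin{equation}\label{eq:adjoint}
H(x,\cdot)=T^*\prod_{j=0}^{m-1}(x-\rho^jt).
\end{equation}
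If $T$ is stable, (S2) shows that $T^*\prod_{i=1}^m(w_i-t)$ does not vanish for $\im w_i>0>\im s$. Hence $H(x,s)\ne0$ for $\im x>0>\im s$ and, by Hurwitz's theorem, $T^*$ preserves real-rootedness.

The next lemma says that a positive stable operator contracts the logarithmic scale. This is the reason why $T$ need not be related to $q$.

\begin{lemma}\label{lem:schwarz}
Let $T$ be positive and stable. The positive zeros of $H(\cdot,s)$ are nondecreasing functions of $s>0$. For each $x>0$, the polynomial $H(x,\cdot)$ is real-rooted, and if it is not zero, then its positive zeros are $\rho$-separated.
\end{lemma}

\begin{proof}
Real-rootedness follows from \eqref{eq:adjoint}. The polynomials $c_k(s)$ have nonnegative coefficients. So for $s>0$ the set of nonzero coefficients of $H(\cdot,s)$ is nonempty and independent of $s$, and $H(\cdot,s)\in\cS_m(\rho)$ by (L1). Its positive zeros $\xi_1(s)<\dots<\xi_d(s)$ are thus simple and analytic in $s$, and $\xi_j\le\rho\,\xi_{j+1}$. We claim that
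\begin{equation}\label{eq:speed}
0\le s\,\xi_j'(s)\le\xi_j(s).
\end{equation}
Let $\kappa=s\xi_j'(s)/\xi_j(s)$. The polynomial $K(u,s)=(-1)^mH(-u,s)$ satisfies the hypotheses of (S3). For small $\theta>0$ it vanishes at $(u,se^{i\theta})$, where $u=-\xi_j(se^{i\theta})$ has argument $\pi+\kappa\theta+O(\theta^2)$. If $\kappa<0$ or $\kappa>1$, then $u$, $se^{i\theta}$, $1$ lie in a sector of opening less than $\pi$, which contradicts (S3). This proves \eqref{eq:speed}.

Near a positive point, $\xi_j$ maps the lower half-plane into its closure. Hence $\xi_j'>0$ everywhere unless $\xi_j$ is constant. If $H(x,\cdot)\neq0$, no $\xi_j$ is identically $x$, so the positive zeros of $H(x,\cdot)$ are simple. Let $s<s'$ be two of them, say $x=\xi_i(s)=\xi_j(s')$. Then $i>j$. Since $\xi_j(s)/s$ is nonincreasing by \eqref{eq:speed},
\begin{equation}\label{eq:spread}
x=\xi_j(s')\le\frac{s'}{s}\,\xi_j(s)\le\frac{s'}{s}\,\rho\,\xi_i(s)=\frac{s'}{s}\,\rho\, x .
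\end{equation}
Thus $s\le\rho s'$.
\end{proof}

\subsection{Preservation of real roots}\

\begin{theorem}[Transfer principle]\label{thm:transfer}
Let $T:\P_n\to\P_m$ be a positive linear operator that preserves real-rootedness. Then, for all $0<\rho\le q<1$,
\[
\Phi_\rho\,T\,\Phi_q^{-1}\quad\text{maps } \cS_n(q)\text{ into }\cS_m(\rho).
\]
\end{theorem}

\begin{proof}
We start with an observation. Suppose that a real-rootedness preserver $U$ on $\P_k$ annihilates a polynomial $J=(\lambda-\mu t)W\ne0$, where $W\in\P_{k-1}$ has $k-1$ simple real zeros. If $B\in\P_k$ has no common zero with $W$, then $J+\delta B$ is real-rooted for all small $\delta$ of a suitable sign. So $UB=\delta^{-1}U(J+\delta B)$ is real-rooted. By density, the whole range of $U$ is real-rooted. This forces $\operatorname{rank}U\le2$, since a real space of polynomials of dimension $3$ has a nonzero element vanishing at $i$.

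\emph{Rank at most $2$.} Take $f\in\P_n$ with $n$ simple real zeros. Every nonzero element of the span of $f$ and $f'$ has the form of $J$ above. Either $T$ annihilates one of them, or $T$ maps this span onto its range. In both cases the range of $T$ is real-rooted, and the theorem follows from positivity and (L1).

\emph{Rank at least $3$.} Let $\iota$ be the involution of $\P_n$ that reverses the sequence $c$ in $f_c$. Then $G_{T\iota}(x,s)=s^nG_T(x,1/s)$, so $T$ or $T\iota$ is stable by (S1). Moreover, $\Phi_q\iota\Phi_q^{-1}$ sends $p$ to $q^{-\binom n2}(-x)^np(q^{n-1}/x)$, and hence preserves $\cS_n(q)$. We may therefore assume that $T$ is stable.

Let $p$ be in the interior of $\cS_n(q)$ and $x>0$. We claim that
\begin{equation}\label{eq:nocross}
(T_\rho p)(x)\ \text{ and }\ (T_\rho p)(\rho x)\ \text{ are not both zero.}
\end{equation}
Put $A=H(x,\cdot)$ and $B=H(\rho x,\cdot)$. The two corresponding products in \eqref{eq:adjoint} share a factor $W$ with $m-1$ simple zeros. So each nontrivial combination of $A$ and $B$ is the image under $T^*$ of some $(\lambda-\mu t)W\ne0$. It is therefore real-rooted, and it is nonzero by the observation above, because $\operatorname{rank}T^*\ge3$. Thus $A$ and $B$ are linearly independent, and $A\ll B$ or $A\ll -B$ by (I4). The positive zeros of $A$ are $q$-separated by Lemma~\ref{lem:schwarz}. Now Corollary~\ref{cor:sign} gives \eqref{eq:nocross}.

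Let $\Omega$ be the set of interior points $p$ of $\cS_n(q)$ with $T_\rho p\in\cS_m(\rho)$. It is relatively closed. It is nonempty, since by (L1) it contains the image under $\Phi_q$ of the interior of $\cS_n(1)$. To see that it is open, note that all $c_k$ are positive for an interior point $p=p_c$. As $T$ is positive, the set of nonzero coefficients of $T_\rho p$ does not depend on $p$. Hence the nonzero zeros of $T_\rho p$ are constant in number and vary continuously. For $p\in\Omega$ they are positive and, by \eqref{eq:nocross}, strictly $\rho$-separated, and this persists near $p$.

So $\Omega$ is the whole interior, and we conclude by taking closures.
\end{proof}

\subsection{Preservation of interlacing}\

We state a criterion in a form that will also serve in Section~\ref{sec:walsh}.

\begin{proposition}\label{prop:criterion}
Let $U:\P_n\to\P_m$ be a positive linear operator mapping $\cS_n(q)$ into $\cS_m(q)$, and let $H(x,s)=U\Phi_q[(x-s)^n]$. Assume that
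\begin{enumerate}
\item[(a)] $H(x,\cdot)$ is $q$-regular of degree $n$ for all $x>0$ outside a finite set $X$;
\item[(b)] the positive zeros of $H(\cdot,s)$ are nondecreasing functions of $s>0$.
\end{enumerate}
If $p\in\cS_n(q)$ has degree $n$, $\widetilde p\in\P_n$, and $\widetilde p\ll p$, then $U\widetilde p\ll Up$.
\end{proposition}

\begin{proof}
Write $p=\prod_i(x-y_i)$, with $y=(y_i)$ in increasing order, and put $F=Up$ and $F^i=U[p/(x-y_i)]$. By (I1) and continuity, it suffices to prove $F^i\ll F$ for a dense set of positive admissible $y$. We may thus assume that $F$ vanishes at a point of $X$ only if the whole range of $U$ vanishes there.

For positive admissible $y$, a coefficient of $F$ is zero only if it is zero on the whole range of $U$. Hence $F\ne0$, and $F^i/F$ is bounded at $0$ and $\infty$. The other zeros of $F$ are positive and simple. It remains to show that $F^i(x_0)/F'(x_0)>0$ at each positive zero $x_0\notin X$ of $F$.

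By \eqref{eq:P2}, the function $y\mapsto F(x_0)=\langle p,H(x_0,\cdot)\rangle$ is the $q$-blossom of a $q$-regular polynomial of degree $n$. Its partial derivatives are $-F^i(x_0)$. Apply Lemma~\ref{lem:key} with $k=n$ and $I=(0,\infty)$. On $Z_n$, the $n$ quotients $F^i(x_0)/F'(x_0)$ are continuous, nonzero, and of a common sign. So it suffices to find this sign at a string $y=(q^{n-1}s,\dots,qs,s)$. There $F=H(\cdot,s)$, and the derivative of its zero $x_0$ with respect to $s$ is
\[
\sum_{i=1}^n\frac{y_i}{s}\,\frac{F^i(x_0)}{F'(x_0)}.
\]
By (b), the common sign is positive.
\end{proof}

\begin{theorem}[Transfer of interlacing]\label{thm:transferint}
Let $T:\P_n\to\P_m$ be positive and stable. If $p\in\cS_n(q)$ has degree $n$, $\widetilde p\in\P_n$, and $\widetilde p\ll p$, then $T_q\widetilde p\ll T_qp$.
\end{theorem}

\begin{proof}
Suppose first that $G_T$ has degree $n$ in $s$, and let $\rho<q$. By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:schwarz}, the operator $T_\rho$ satisfies the hypotheses of Proposition~\ref{prop:criterion}. Now let $\rho\to q$. In general, apply this case to the operator with symbol $(1+\delta s)^nG_T\big(x,s/(1+\delta s)\big)$, $\delta>0$. It is positive and stable, and the coefficient of $s^n$ in its symbol is $\delta^nG_T(x,1/\delta)\ne0$. Then let $\delta\to0$.
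\end{proof}

\subsection{Applications}\

\begin{corollary}\label{cor:examples}
Let $f\in\P_n$ satisfy $\Phi_qf\in\cS_n(q)$.
\begin{enumerate}
\item[(i)] If $\alpha,\beta,\gamma,\delta\ge0$ and $\alpha\delta>\beta\gamma$, then $\Phi_q\Big[(\alpha-\gamma x)^nf\Big(\dfrac{\delta x-\beta}{\alpha-\gamma x}\Big)\Big]\in\cS_n(q)$.
\item[(ii)] If $g\in\cS_m(1)$, then $\Phi_q(fg)\in\cS_{n+m}(q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two operators have symbols $\big((\gamma s+\delta)x-(\alpha s+\beta)\big)^n$ and $g(x)(x-s)^n$. They are positive and preserve real-rootedness.
\end{proof}

\begin{example}
For a positive sequence $c$, we have $p_c\in\cS_n(q)$ exactly when $\sum_k\frac{(q^{-n};q)_k}{(q;q)_k}c_kx^k$ has only positive, $q$-separated zeros. By \cite[Table 1]{MMP}, this holds for $c_k=(a;q)_k/(b;q)_k$ if $0<b<1$ and $a<bq^{n-1}$. The translation $f(x)\mapsto f(x-s)$ then shows that
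\[
\sum_{k=0}^n\frac{(q^{-n};q)_k}{(q;q)_k}\Bigg(\sum_{j=0}^k\binom kj\frac{(a;q)_j}{(b;q)_j}\,s^{k-j}\Bigg)x^k
\]
has only positive, $q$-separated zeros for every $s\ge0$.
\end{example}

\begin{remark}\label{rem:ends}
By \cite[Theorem 4]{La}, $c$ is log-concave whenever $p_c\in\cS_n(q)$, and every positive strictly log-concave $c$ has this property for small $q$. So Theorem~\ref{thm:transfer} also shows that positive real-rootedness preservers preserve ultra log-concavity, as is known from \cite{BH}.
\end{remark}

\section{\texorpdfstring{The Additive Counterpart of the $q$-Multiplicative Convolution}{The Additive Counterpart of the q-Multiplicative Convolution}}\label{sec:walsh}

\subsection{Definition and properties}\

\begin{definition}
For sequences $c$ and $d$ of length $n+1$, we put
\[
p_c\oplus_{n,q}p_d:=p_{c*d},\qquad (c*d)_k:=\sum_{j=0}^k\binom kjc_jd_{k-j}.
\]
\end{definition}

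We abbreviate $\oplus_{n,q}$ to $\oplus$. Since $f_c\boxplus_nf_d=f_{c*d}$ and $f_c\boxtimes_nf_d=f_{cd}$, the map $\Phi_q$ carries $\boxplus_n$ to $\oplus$ and, at the same time, $\boxtimes_n$ to the operation in (L2). Hence every algebraic identity between the two classical convolutions holds for their $q$-analogs. In particular, $\oplus$ is commutative and associative, with unit $x^n$, and
\[
\prod_{j=0}^{n-1}(x-q^js)\ \oplus\ \prod_{j=0}^{n-1}(x-q^jt)=\prod_{j=0}^{n-1}\big(x-q^j(s+t)\big).
\]

\subsection{Preservation of real roots}\

For $r\in\cS_n(q)$, the polynomial $\Phi_q^{-1}r$ may have nonreal zeros. So Theorem~\ref{thm:transfer} does not apply directly to $p\mapsto p\oplus r$. We apply it to translations instead, and deduce that the kernel of $p\mapsto p\oplus r$ is $q$-regular.

\begin{lemma}\label{lem:kernel}
Let $r$ be monic and in the interior of $\cS_n(q)$, and let $H(\cdot,s)=\Phi_q[(x-s)^n]\oplus r$. Then $H$ satisfies conditions {\rm(a)} and {\rm(b)} of Proposition~\ref{prop:criterion}.
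\end{lemma}

\begin{proof}
Put $E(t)=\prod_{j=0}^{n-1}(x-q^jt)$. Since $p(x)=\langle p,E\rangle$ for all $p\in\P_n$, the definition of $\oplus$ and \eqref{eq:P1} give
\begin{equation}\label{eq:H}
H(x,s)=\langle r,E(s+\cdot)\rangle=r[x-s,\ x/q-s,\ \dots,\ x/q^{n-1}-s].
\end{equation}
Also $H(\cdot,s)=T_qr$, where $T$ is the translation $f(x)\mapsto f(x-s)$. For $s\ge0$ this operator is positive, stable, and invertible. By Theorem~\ref{thm:transfer}, $T_q$ maps the interior of $\cS_n(q)$ into itself. So the zeros $\xi_j(s)$ of $H(\cdot,s)$ are positive and strictly $q$-separated.

For $x>0$ and $s\ge0$, the tuple in \eqref{eq:H} is admissible. By Lemma~\ref{lem:key}(a), $\partial_xH$ and $\partial_sH$ are nonzero and of opposite signs at a zero of $H$. Hence $\xi_j'>0$, which gives (b), and the positive zeros of $H(x,\cdot)$ are simple.

Let $y_i$ be the zeros of $r$. Theorem~\ref{thm:transferint} gives $T_q[r/(x-y_i)]\ll T_qr$, and hence $\partial\xi_j/\partial y_i\ge0$. The function $\xi_j$ is homogeneous of degree one in $(s,y_1,\dots,y_n)$, so Euler's identity yields $s\xi_j'\le\xi_j$. Now \eqref{eq:spread} applies with $\rho=q$, its second inequality being strict. Thus the positive zeros of $H(x,\cdot)$ are strictly $q$-separated.

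It remains to count them. Fix $x>0$ and let $h(s)=H(x,s)$. This is a polynomial of degree $n$, and $h^{(k)}(s)=\langle r,A_k\rangle$ with $A_k=E^{(k)}(s+\cdot)$. The zeros of $E^{(k)}$ are positive and $q$-separated. Hence, for $s\ge0$, the positive zeros of $A_k$ are $q$-separated. For $1\le k\le n-1$ we have $A_k\ll A_{k-1}$ and $A_k\ll-A_{k+1}$. So Corollary~\ref{cor:sign} shows that
\[
h^{(k)}(s)=0,\quad s\ge0\qquad\Longrightarrow\qquad h^{(k-1)}(s)\,h^{(k+1)}(s)<0.
\]
Consequently, as $s$ runs from $0$ to $\infty$, the number of sign changes in $h(s),h'(s),\dots,h^{(n)}(s)$ drops by one at each positive zero of $h$ and is otherwise constant. It starts at the number of sign changes of the coefficients of $h$ and ends at $0$. This proves (a).
\end{proof}

\begin{theorem}[$q$-analog of Walsh's theorem]\label{thm:walsh}
Let $p,r\in\cS_n(q)$.
\begin{enumerate}
\item[(i)] $p\oplus_{n,q}r\in\cS_n(q)$.
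\item[(ii)] If $\deg p=n$, $\widetilde p\in\P_n$, and $\widetilde p\ll p$, then $\widetilde p\oplus_{n,q}r\ll p\oplus_{n,q}r$.
\end{enumerate}
\end{theorem}

\begin{proof}
By continuity, we may assume that $p$ and $r$ are monic interior points. In each degree, (ii) follows from (i), Lemma~\ref{lem:kernel}, and Proposition~\ref{prop:criterion}. Statement (i) is trivial for $n=1$. Let $n\ge2$, and assume both statements in degree $n-1$.

For $P=p_c\in\P_n$, let $P^\flat$ and $P^\sharp$ be the polynomials of $\P_{n-1}$ attached in the same way to $(c_0,\dots,c_{n-1})$ and $(c_1,\dots,c_n)$. Then
\[
P=xP^\flat-q^{n-1}P^\sharp,\qquad \D P=(1-q^n)P^\flat,
\]
as one checks for $c_k=s^k$. By Lemma~\ref{lem:rolle} and (I1), a monic alternating $P$ lies in $\cS_n(q)$ if and only if $P^\flat\in\cS_{n-1}(q)$ and $P^\sharp\ll P^\flat$. Pascal's rule gives
\[
(p\oplus r)^\flat=p^\flat\oplus r^\flat,\qquad (p\oplus r)^\sharp=p^\sharp\oplus r^\flat+p^\flat\oplus r^\sharp .
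\]
By induction, $p^\flat\oplus r^\flat\in\cS_{n-1}(q)$, and both summands on the right are $\ll p^\flat\oplus r^\flat$. By (I2), so is their sum. Hence $p\oplus r\in\cS_n(q)$.
\end{proof}

For monic $r\in\cS_n(q)$, the operator $p\mapsto p\oplus r$ is invertible, so it preserves positive strictly $q$-separated zeros as well.

\begin{remark}\label{rem:open}
By Remark~\ref{rem:ends}, Theorem~\ref{thm:walsh} contains the theorem of Walkup \cite{Wa} that $c*d$ is log-concave when $c$ and $d$ are. We do not know whether Corollary~\ref{cor:examples}(ii) remains true under the weaker hypothesis $\Phi_qg\in\cS_m(q)$. The limit $q\to0$ of that statement is a theorem of Liggett \cite{Li}.
\end{remark}

\section{\texorpdfstring{A Rule of Signs for $q$-Rectangular Convolutions}{A Rule of Signs for q-Rectangular Convolutions}}\label{sec:signs}

\subsection{Definition and properties}\

Let $a\in\R\cup\{\infty\}$, with $a\notin\{1,q^{-1},\dots,q^{1-n}\}$. Put $(u,v)=(1,a)$ if $a$ is finite, and $(u,v)=(0,1)$ if $a=\infty$. Define
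\[
\M p(x):=u\,p(x/q)-v\,p(x),\qquad L:=\M\D .
\]
Thus $\M x^k=m_kx^k$ with $m_k=uq^{-k}-v$, and $Lx^k=g_kx^{k-1}$ with $g_k=(1-q^k)m_{k-1}$. Since $g_1,\dots,g_n\neq0$, each $p\in\P_n$ equals $\widehat p(L)x^n$ for a unique $\widehat p\in\P_n$.

\begin{definition}
The \textbf{$q$-rectangular convolution} of $p,r\in\P_n$ is
\[
p\boxplus^a_{n,q}r:=\widehat p(L)\,\widehat r(L)\,x^n .
\]
\end{definition}

Multiplying $L$ by a constant does not change this operation. For $a=\infty$ we have $L=-\D$, and we obtain $\boxplus_{n,q}$ in its operator form \cite[Proposition 4.3]{MMP}. For $a=0$ we obtain $\boxplus_{n,1/q}$. If $a=q^{\alpha+1}$ and $q\to1$, then $g_k/(1-q)^2\to k(k+\alpha)$, and the limit is the rectangular convolution $\boxplus_n^\alpha$ of \cite{GM,Pe}.

\subsection{Preservation of real roots}\

Let $\cP_k^+$ be the set of monic polynomials of degree $k$ in $\cS_k(q)$, and let $\cP_k^-:=\{(-1)^kp(-x):p\in\cP_k^+\}$. For $\sigma\in\{1,q\}$ put $K_\sigma:=\sigma\D\M$. The following interlacing property is proved in Appendix~\ref{app:B}.

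\begin{proposition}\label{prop:pairs}
Assume that $0\le a<1$ and $\varepsilon=1$, or that $q^{1-n}<a\le\infty$ and $\varepsilon=-1$. Let $1\le k\le n$, $\eta=\pm1$, $\sigma\in\{1,q\}$, and let $f$ be a polynomial with $f(L)x^k\in\cP_k^{\varepsilon\eta}$. Then
\begin{equation}
P\in\cP_k^\eta,\quad Q\in\P_{k-1},\quad Q\ll P\qquad\Longrightarrow\qquad f(K_\sigma)Q\ll f(L)P. \tag{$\mathrm A_k$}
\end{equation}
\end{proposition}

\begin{theorem}[Rule of signs]\label{thm:signs}
Let $p\in\cP_n^+$.
\begin{enumerate}
\item[(i)] If $0\le a<1$ and $r\in\cP_n^+$, then $p\boxplus^a_{n,q}r\in\cP_n^+$.
\item[(ii)] If $q^{1-n}<a\le\infty$ and $r\in\cP_n^-$, then the zeros of $p\boxplus^a_{n,q}r$ are real and $q$-separated.
\end{enumerate}
For $n\ge3$, each conclusion fails, for suitable $p$ and $r$, at every $a$ outside the stated range.
\end{theorem}

\begin{proof}
Let $F=p\boxplus^a_{n,q}r=\widehat r(L)p$. Then $\D F=\widehat r(K_1)\D p$. Since $\D p\ll p$, statement $(\mathrm A_n)$ gives $\D F\ll F$. By Lemma~\ref{lem:rolle}, the zeros of $F$ are real and $q$-separated. In case (i) all $g_k$ are positive, so $F$ is alternating.

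For the last assertion, let $\varepsilon=1$ in case (i) and $\varepsilon=-1$ in case (ii). Take $r=x^{n-1}(x-t)$ with small $\varepsilon t>0$, so that $F=p-tLp/g_n$. At $t=0$, a simple zero $y>0$ of $p$ moves with velocity
\[
\frac{Lp(y)}{g_n\,p'(y)}=\frac{uq\,p(y/q)+v\,p(qy)}{g_n\,y\,p'(y)} .
\]
Let the zeros of $p$ form a string. The $n-2\geq1$ inner zeros do not move. The velocities of the largest and the smallest zero have the signs of $u/g_n$ and $-v/g_n$. So separation requires $\varepsilon u/g_n\ge0$ and $\varepsilon v/g_n\ge0$. For $\varepsilon=-1$ this means $q^{1-n}<a\le\infty$. For $\varepsilon=1$ it means $0\le a<q^{1-n}$. Finally, if $1<a<q^{1-n}$, take $p$ with a simple zero at $0$. This zero has velocity $g_1/g_n<0$, so it becomes negative.
\end{proof}

The case $a=\infty$ applies to the $q$-symmetrizations computed in \cite[Section 5.3]{MMP}.

\begin{corollary}
If $p\in\cP_n^+$, then $p(x)\boxplus_{n,q}(-1)^np(-x)$ has real, $q$-separated zeros.
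\end{corollary}

\begin{corollary}
Let $p$ and $r$ be monic of degree $n$, and let $p$ have only nonnegative zeros.
\begin{enumerate}
\item[(i)] If $\alpha>-1$ and $r$ has only nonnegative zeros, then so does $p\boxplus_n^\alpha r$.
\item[(ii)] If $\alpha<-n$ and $r$ has only nonpositive zeros, then $p\boxplus_n^\alpha r$ is real-rooted.
\end{enumerate}
\end{corollary}

\begin{proof}
By continuity we may assume that the zeros of each factor are simple. They are then $q$-separated for $q$ close to $1$. Apply Theorem~\ref{thm:signs} with $a=q^{\alpha+1}$, and let $q\to1$.
\end{proof}

Part (i) is the main theorem of \cite{Pe}, where it is proved by means of a stable matching polynomial.

\begin{remark}
The last theorem of \cite[Section 4]{MMP} implies that $1-t\D$ preserves positive, strictly $q$-separated zeros for $t>0$. For $0<q<1$ this needs an amendment: if $q=1/2$, then $1-4\D$ maps $(x-2)(x-5)$ to $(x-4)(x-6)$. By Theorem~\ref{thm:signs}, the statement is correct when $\D$ is replaced by $L$ with $0\le a<1$.
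\end{remark}

\appendix

\section{\texorpdfstring{Signs of the $q$-blossom}{Signs of the q-blossom}}\label{app:A}

We first treat strings, and then reduce Lemma~\ref{lem:key} to that case.

\begin{lemma}\label{lem:sturm}
If $F$ is $q$-regular and not constant, then $\D F$ is $q$-regular, and $F(u)\,\D^2F(u)<0$ at every positive zero $u$ of $\D F$.
\end{lemma}

\begin{proof}
Let $y_1<\dots<y_d$ be the positive zeros of $F$, and let $G(x)=F(x)-F(qx)=x\,\D F(x)$. The coefficients of $G$ have the same signs as those of $F$, except that the constant term is removed. So they have $d$ or $d-1$ sign changes. The case $d=0$ is trivial.

For $1\le j<d$, the values $G(y_j/q)=F(y_j/q)$ and $G(y_{j+1})=-F(qy_{j+1})$ have opposite signs. Hence $G$ has a zero $u_j\in(y_j/q,y_{j+1})$. If $G$ has $d$ sign changes, then $G$ and $F$ have the same sign just to the right of $0$. Since $G(y_1)=-F(qy_1)$, there is then one more zero $u_0\in(0,y_1)$. By Descartes' rule these are all the positive zeros of $G$, and they are simple. As $u_j<y_{j+1}<qu_{j+1}$, the polynomial $\D F$ is $q$-regular.

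Just to the left of $u_j$, the sign of $G$ is that of $F(u_j)$, and $G$ has no zero in $[qu_j,u_j)$. Therefore $\D^2F(u_j)=-\D F(qu_j)/u_j$ has the opposite sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $F[w]=\sum_{j=0}^n b_je_{n-j}(w)$, where $e_j$ are the elementary symmetric polynomials. Then $F_k=\sum_{j=0}^kb_je_{k-j}$. Define $F_{n+1}$ by the same formula with $b_{n+1}=0$. For $k\le n$ we have $\partial_uF_{k+1}(W,u)=F_k(W)$. In particular, $F_{k+1}(W,u)$ does not depend on $u$ when $W\in Z_k$.

Let $\phi_k(x)=F_k(x,x/q,\dots,x/q^{k-1})$. Then $\phi_n=F$ and $\D\phi_{k+1}=(q^{-k}-q)\phi_k$. By Lemma~\ref{lem:sturm},
\begin{equation}\label{eq:sturm}
\phi_k(x)=0,\quad x>0,\quad 1\le k<n\qquad\Longrightarrow\qquad\phi_{k-1}(x)\,\phi_{k+1}(x)<0.
\end{equation}
We now argue by induction on $k$.

\emph{Proof of} (a). For $k=1$ the derivative is $b_0\ne0$. Let $k\ge2$, let $w\le w'$ be adjacent entries of $W$, and let $U$ consist of the remaining ones. The two corresponding partial derivatives are $F_{k-1}(U,w')$ and $F_{k-1}(U,w)$. If their product is not positive, then $F_{k-1}(U,u)=0$ for some $u\in[w,w']$. After ordering, $(U,u)$ belongs to $Z_{k-1}$. By (a) and (c) for $k-1$, we have $F_{k-2}(U)F_k(U,u,u)<0$. But then
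\[
F_k(W)=F_{k-2}(U)(w-u)(w'-u)+F_k(U,u,u)\ne0,
\]
a contradiction.

\emph{Proof of} (b) \emph{and} (c). Let $C$ be the connected component of $W$ in the compact set $Z_k\cap[w_1,w_k]^k$. By (a), the sign $\epsilon$ is constant on $C$. Let $V=(v_i)\in C$ maximize $\epsilon F_{k+1}(V,0)$, and put $\pi_i=\partial_iF_k(V)$. Since $F_k$ is multi-affine and $F_k(V)=0$,
\begin{equation}\label{eq:gradient}
\partial_iF_{k+1}(V,0)=F_k(V)\big|_{v_i=0}=-v_i\pi_i,\qquad 1\le i\le k.
\end{equation}

Put $\nu(w)=\max(w,w/q)$, so that admissibility means $v_{j+1}\ge\nu(v_j)$ for all $j$. Split $V$ into maximal blocks of the form $(v,\nu(v),\nu(\nu(v)),\dots)$. Suppose that there are at least two blocks. Choose two consecutive ones, and a number $\mu$ strictly between them. Raise the first entry of the lower block by $\alpha\ge0$, lower the first entry of the upper block by $\beta\ge0$, and keep the form of both blocks. For small $\alpha$ and $\beta$, the tuple stays admissible and in $[w_1,w_k]^k$, and each moving entry is an affine function of $\alpha$ or $\beta$ with nonzero slope.

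By (a), the derivatives of $F_k$ in $\alpha$ and $\beta$ have opposite signs. The implicit function theorem gives a curve $\beta=\beta(\alpha)$, with $\beta'(0)>0$, along which the tuple stays in $C$. Let $\dot v_i$ be its initial velocities. Then $\sum_i\pi_i\dot v_i=0$, and $(v_i-\mu)\dot v_i<0$ for every moving entry. By \eqref{eq:gradient}, the derivative of $\epsilon F_{k+1}(\cdot,0)$ along the curve is
\[
-\epsilon\sum_iv_i\pi_i\dot v_i=-\sum_i(\epsilon\pi_i)(v_i-\mu)\dot v_i>0 .
\]
This contradicts the choice of $V$.

Thus $V$ is a single block. It is either a string, or $(x,\dots,x)$ with $x\le0$. The second case requires $I=\R$. Then $F$ has $n$ positive zeros, so the $b_j$ strictly alternate in sign and $F_k(x,\dots,x)\ne0$. Hence $V$ is a string $(x,x/q,\dots,x/q^{k-1})$, which proves (b). Moreover, $\epsilon$ is the sign of $\pi_k=\phi_{k-1}(x)$. For $k<n$, \eqref{eq:sturm} now gives
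\[
\epsilon F_{k+1}(W,0)\le\epsilon F_{k+1}(V,0)=\epsilon\,\phi_{k+1}(x)<0,
\]
which is (c).
\end{proof}

\section{\texorpdfstring{Interlacing for the $q$-rectangular convolution}{Interlacing for the q-rectangular convolution}}\label{app:B}

Here we prove Proposition~\ref{prop:pairs}. Under its hypotheses, $u,v\ge0$ and $\varepsilon m_j>0$ for $0\le j\le n-1$. For $\sigma\in\{1,q\}$ we write $\sigma'=q/\sigma$. In operator identities, $x$ stands for multiplication by $x$.

\begin{lemma}
For all polynomials $f$ and $h$,
\begin{align}
\big[f(L)x-xf(K_\sigma)\big]\,h(K_{\sigma'})&=h(L)\,\big[f(L)x-xf(K_\sigma)\big],\label{eq:id1}\\
\big[f(K_\sigma)-f(L)\big]\,h(L)&=h(K_{\sigma'})\,\big[f(K_\sigma)-f(L)\big].\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Let $d_k=1-q^k$. Then $Lx^k=d_km_{k-1}x^{k-1}$ and $K_1x^k=d_km_kx^{k-1}$. The recurrences $d_{k+1}-(1+q)d_k+qd_{k-1}=0$ and $qm_k-(1+q)m_{k-1}+m_{k-2}=0$ give
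\[
L^2x-(1+q)LxK_1+q\,xK_1^2=0,\qquad qK_1^2-(1+q)K_1L+L^2=0 .
\]
Let $\ell$ be left multiplication by $L$, and $\varrho$ right multiplication by $K_1$. The first relation says that $(\ell-\varrho)(\ell-q\varrho)$ annihilates $x$. This polynomial divides $\big(f(\ell)-f(\sigma\varrho)\big)\big(h(\ell)-h(\sigma'\varrho)\big)$, and \eqref{eq:id1} follows. Now let $\ell$ be left multiplication by $K_1$, and $\varrho$ right multiplication by $L$. Then $(\ell-\varrho)(q\ell-\varrho)$ annihilates the identity operator and divides $\big(f(\sigma\ell)-f(\varrho)\big)\big(h(\sigma'\ell)-h(\varrho)\big)$. This gives \eqref{eq:id2}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f(0)=1$, $\eta=\pm1$, and $R=f(L)x^k$.
\begin{enumerate}
\item[(a)] If $1\le k\le n$ and $R\in\cP_k^\eta$, then $U:=f(K_\sigma)x^{k-1}\in\cP_{k-1}^\eta$ and $\eta(xU-R)\ll xU$.
\item[(b)] If $1\le k\le n-1$ and $S:=f(K_\sigma)x^k\in\cP_k^\eta$, then $R\in\cP_k^\eta$ and $\varepsilon\eta(R-S)\ll R$.
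\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ changes the signs of $L$ and $K_\sigma$ and reverses $\ll$, so we may assume that $\eta=1$. We have $f(K_1)\D=\D f(L)$ and $f(L)\M=\M f(K_1)$. Also, $f(K_q)x^j$ is a multiple of the polynomial $f(K_1)x^j$ evaluated at $x/q$. Hence $U$ is the monic multiple of $(\D R)(x/\sigma)$, and $R$ is the monic multiple of $(\M S)(\sigma x)$.

(a) By Lemma~\ref{lem:rolle}, $U\in\cP_{k-1}^+$ and $U/R=\sum_y\gamma_y/(x-y)$ with $\gamma_y,y\ge0$. Hence $xU/R=1+\sum_y\gamma_yy/(x-y)$. So $xU\ll R$, and therefore $xU-R\ll xU$.

(b) Define $\varphi$ and $\psi$ for $S$ as in Lemma~\ref{lem:rolle}. Then $(\M S)(x)/S(x)=u\psi-v$ and $(\M S)(qx)/S(x)=u-v\varphi$. By \eqref{eq:phipsi}, both $(\M S)(x)\ll S(x)$ and $(\M S)(qx)\ll S(x)$. The leading coefficient of $\M S$ has sign $\varepsilon$. So $\varepsilon R\ll S$, and therefore $\varepsilon(R-S)\ll R$.

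Let $z_j$ and $y_j$ be the increasingly ordered zeros of $\M S$ and $S$. By (I3), the two relations give $z_j\le qy_j\le qz_{j+1}$ if $\varepsilon=1$, and $z_j\le qy_{j+1}\le qz_{j+1}$ if $\varepsilon=-1$. The $z_j$ are nonnegative because $\varepsilon\M S$ is alternating. Thus $R\in\cP_k^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Together with $(\mathrm A_k)$ we prove the following statement for $0\le k\le n-1$: if $f(K_\sigma)x^k\in\cP_k^{\varepsilon\eta}$, then
\begin{equation}
U\in\cP_k^\eta,\quad V\in\P_k,\quad V\ll xU\qquad\Longrightarrow\qquad \eta f(L)V\ll f(K_\sigma)U. \tag{$\mathrm B_k$}
\end{equation}
Both statements are understood for all triples $(f,\sigma,\eta)$. Their hypotheses force $f(0)=1$, so $f(L)$ and $f(K_\sigma)$ preserve degrees and leading coefficients. Statement $(\mathrm B_0)$ is trivial.

\emph{$(\mathrm B_{k-1})$ implies $(\mathrm A_k)$.} By (I1) and (I2), we may assume that $P=(x-y)Q$, where $Q\in\cP_{k-1}^\eta$ and $\eta y\ge0$. Let $R=f(L)x^k$, $U=f(K_\sigma)x^{k-1}$, and $V=xU-R$. By Lemma~\ref{lem:local}(a), $U\in\cP_{k-1}^{\varepsilon\eta}$ and $\varepsilon\eta V\ll xU$. Write $Q=h(K_{\sigma'})x^{k-1}$, and put
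\[
G=f(K_\sigma)Q=h(K_{\sigma'})U .
\]
Applying \eqref{eq:id1} to $x^{k-1}$ gives $f(L)(xQ)=xG-h(L)V$. Hence
\[
f(L)P=xG-h(L)V-|y|\,\eta f(L)Q .
\]
Statement $(\mathrm B_{k-1})$ for $(h,\sigma',\varepsilon\eta)$ gives $h(L)V\ll G$. Since $Q\ll xQ$, the same statement for $(f,\sigma,\eta)$ gives $\eta f(L)Q\ll G$. So $f(L)P/G$ has positive imaginary part in the upper half-plane, and $G\ll f(L)P$.

\emph{$(\mathrm A_k)$ implies $(\mathrm B_k)$ for $1\le k\le n-1$.} Let $S=f(K_\sigma)x^k$ and $R=f(L)x^k$. By Lemma~\ref{lem:local}(b), $R\in\cP_k^{\varepsilon\eta}$ and $\eta(R-S)\ll R$. By (I1) and (I2), it suffices to treat $V=U$ and $V=xU/(x-y)$, where $y\ne0$ is a zero of $U$.

First let $V=U$. Write $U=h(L)x^k$, and put $F=f(L)U=h(L)R$. Applying \eqref{eq:id2} to $x^k$ gives
\[
F-f(K_\sigma)U=h(K_{\sigma'})(R-S).
\]
Statement $(\mathrm A_k)$ for $(h,\sigma',\varepsilon\eta)$ now yields $\eta\big(F-f(K_\sigma)U\big)\ll F$. This is equivalent to $\eta F\ll f(K_\sigma)U$.

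Next let $U=(x-y)W$ and $V=xW$, with $\eta y>0$. Then $V\in\cP_k^\eta$, so the case just proved gives $\eta f(L)V\ll f(K_\sigma)V$. Statement $(\mathrm A_k)$ for $(f,\sigma,\eta)$ gives $f(K_\sigma)W\ll f(L)V$, and hence $\eta f(L)V\ll-y\,f(K_\sigma)W$. Adding the right-hand sides, we obtain $\eta f(L)V\ll f(K_\sigma)U$.
\end{proof}

\end{document}
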